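\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, mathrsfs, hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Baire}{{}^{\omega}\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Isometry of zero-dimensional spaces]{The isometry relation on zero-dimensional Polish metric spaces}
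\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that isometry of zero-dimensional Polish metric spaces is as complex as any orbit equivalence relation, even if all distances are required to be rational, and we characterize the sets of allowed distances for which this happens.
\end{abstract}

\maketitle

\section{Introduction}

Our base theory is $\mathsf{ZFC}$. A \emph{Polish metric space} is a nonempty separable complete metric space $X=(X,d)$, and an \emph{isometry} is a distance-preserving bijection. Such a space is determined by the distances between the terms of a dense sequence. It can therefore be coded by a point of a Polish space $\M$ (see Section~\ref{sec:basic}), and isometry becomes an equivalence relation $\cong$ on $\M$. If $E$ and $F$ are equivalence relations on standard Borel spaces, a \emph{Borel reduction} of $E$ to $F$ is a Borel map $\Phi$ such that
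\[
x \mathrel{E} y \iff \Phi(x) \mathrel{F} \Phi(y)
\]
for all $x,y$. An \emph{orbit equivalence relation} is one induced by a Borel action of a Polish group on a standard Borel space.

Gao and Kechris~\cite{GK}, and independently Clemens~\cite{Cl}, proved that every orbit equivalence relation is Borel reducible to $\cong$. It is also shown in~\cite{GK} that $\cong$ is itself Borel reducible to an orbit equivalence relation. When one passes to a smaller class of spaces the complexity may or may not drop, and two outcomes are of particular interest.

\begin{definition}
Let $\K$ be a class of Polish metric spaces. Isometry on $\K$ is called:
\begin{enumerate}[$\bullet$]
\item \emph{complete} if every orbit equivalence relation has a Borel reduction to $\cong$ all of whose values are codes of spaces in $\K$;
\item \emph{classifiable by countable structures} if there is a Borel assignment of countable structures to codes such that two codes of spaces in $\K$ are $\cong$-equivalent exactly when the assigned structures are isomorphic.
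\end{enumerate}
\end{definition}

The first outcome is the highest possible one, and by Hjorth's theory of turbulence~\cite{Hj} it excludes the second. Isometry is classifiable by countable structures on ultrametric spaces (\cite{GK}; see~\cite{CMM1} for a finer analysis) and on locally compact spaces~\cite{Ma}. Ultrametric spaces are \emph{zero-dimensional}, i.e.\ they have a basis of clopen sets, and Gao and Kechris asked for the exact complexity of isometry on the class of all zero-dimensional spaces~\cite[Chapter 10]{GK}. Clemens~\cite{Cl} showed that it is not classifiable by countable structures. As far as we know, it has remained open whether it is complete.

The same gap appears in the work of Camerlo, Marcone and Motto Ros~\cite{CMM2} on spaces whose distances belong to a prescribed set $A$. Their analysis determines the complexity of isometry except when $A$ is dense in some interval $(0,\eta)$ but contains no such interval. The basic example is $A=\QQ^+$, and all the spaces arising in this exceptional case are zero-dimensional.

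There is a reason to expect a drop in complexity here. A connected group acts trivially on a zero-dimensional space, so one cannot replace a space $X$ by a zero-dimensional one on which the isometry group of $X$ still acts continuously and faithfully. We show that, nevertheless, no drop occurs.

Our construction resembles a method of Motto Ros and Schlicht~\cite{MRS}. To study reducibilities on an ultrametric space $X$, they approximate its points one scale at a time. This gives a uniformly continuous map onto $X$ from a space whose distances are powers of $2$, and they pull the problem back along that map (\cite[Lemmas 2.4 and 3.5, Theorem 3.10]{MRS}). In their counterexamples they also attach two separately chosen sizes to each index (\cite[Theorem 3.14]{MRS}). These two devices have analogues here, for an arbitrary Polish metric space $X$. A step at scale $m$ will have length $2^{-m}$ in the covering space, but will move the image in $X$ by less than $2^{-2m-1}$. The new requirement is that the covering space must not depend on the chosen approximations. An ultrametric space cannot meet it (Remark~\ref{rmk:ultra}), so we use instead a space in which a whole finite configuration can be moved, parallel to itself, by one step at any scale.

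We obtain the following results.

\begin{enumerate}[(A)]
\item Every Polish metric space is the image, under an open nonexpansive map, of a Polish metric space whose distances are dyadic rationals. These covers can be chosen so that every isometry between two spaces lifts to an isometry between their covers (Theorems~\ref{th:cover} and~\ref{th:lift}).
\item Isometry on zero-dimensional Polish metric spaces is complete. It is already complete on the spaces which are homeomorphic to the Baire space $\Baire$ and have only dyadic rational distances (Theorem~\ref{th:main}).
\item Isometry on the spaces with nonzero distances in a given set $A$ is complete if and only if $A$ is dense in some interval $(0,\eta)$ (Theorem~\ref{th:distances}).
\item Every Polish group is a quotient of the isometry group of a Polish metric space with rational distances, and hence of a zero-dimensional Polish group (Theorem~\ref{th:groups}).
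\end{enumerate}

Thus (B) solves the problem of Gao and Kechris, and (C) settles the case left open in~\cite{CMM2}. Two comments on the proofs are in order.

\begin{enumerate}[i)]
\item The construction of the covers and the reduction of $\cong$ to isometry of zero-dimensional spaces are elementary and are given in full. Apart from textbook facts, the only result needed for (B) and (D) is Theorem~\ref{th:GK}. The ``only if'' part of (C) is known from~\cite{CMM2}; we recall a proof.
\item Several tools are borrowed. Gated sets, and amalgamation over them, come from metric graph theory~\cite{DS,BC}. Proposition~\ref{prop:generic} is a Fra\"{\i}ss\'e construction, and the approximate back-and-forth in Theorem~\ref{th:lift} is of the kind used in~\cite{KS,BY}. Lemma~\ref{lem:c0} rests on the familiar contrast between $c_0$-sums and Erd\H{o}s's example in $\ell^2$~\cite{Er}. Coding closed relations by attaching copies of them to a space goes back to~\cite{GK}, and metric-preserving functions are used to change the set of distances in~\cite{CMM2}.
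\end{enumerate}

\section{Basic facts about Polish metric spaces}\label{sec:basic}

Let $\M\subseteq\RR^{\omega\times\omega}$ be the closed set of all pseudometrics on $\omega$. Each $r\in\M$ \emph{codes} the Polish metric space $X_r$ obtained by identifying points at distance $0$ and taking the completion. This space comes with a dense sequence $(x_k)_{k\in\omega}$ such that $d(x_k,x_l)=r(k,l)$. We write $r\cong r'$ if $X_r$ and $X_{r'}$ are isometric. For the equivalence of the usual codings see~\cite[Chapter 14]{Gao}.

\begin{notation}
We write $\RR^+$, $\QQ^+$ and $\DD$ for the sets of positive reals, positive rationals and positive dyadic rationals. For $A\subseteq\RR^+$, let $\X_A$ be the class of Polish metric spaces all of whose nonzero distances are in $A$. The group of isometries of $X$ onto itself, with the topology of pointwise convergence, is denoted by $\Iso(X)$. It is a Polish group.
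\end{notation}

The following standard facts will be used.
\begin{enumerate}[(1)]
\item If $A$ is countable, then every $X\in\X_A$ is zero-dimensional, since the open balls with radius outside $A$ are closed.
\item If $X$ is zero-dimensional, then so is $\Iso(X)$, since evaluation at a dense sequence embeds $\Iso(X)$ topologically in ${}^\omega X$.
\item A nonempty zero-dimensional Polish space in which all compact sets have empty interior is homeomorphic to $\Baire$~\cite[Theorem 7.7]{Ke}.
\item A continuous surjective homomorphism between Polish groups is open~\cite[Section 2.3]{Gao}.
\end{enumerate}

\begin{theorem}\label{th:GK}
\begin{enumerate}[(1)]
\item \textup{(Gao--Kechris~\cite{GK}, Clemens~\cite{Cl})} Every orbit equivalence relation is Borel reducible to $\cong$.
\item \textup{(Gao--Kechris~\cite{GK})} Every Polish group is topologically isomorphic to $\Iso(X)$ for some Polish metric space $X$.
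\end{enumerate}
\end{theorem}

Completing a countable space with rational distances usually creates irrational distances. The next lemma describes a situation in which it does not.

\begin{lemma}\label{lem:c0}
Let $Z$ be a nonempty countable set and, for $m\in\omega$, let $\rho_m$ be a pseudometric on $Z$ whose values are integer multiples of $2^{-m}$. Suppose that for all $a,b\in Z$ only finitely many of the numbers $\rho_m(a,b)$ are nonzero, and that $\rho=\max_m\rho_m$ is a metric. Then the completion $\hat Z$ of $(Z,\rho)$ belongs to $\X_\DD$.
\end{lemma}

\begin{proof}
For every $m$ and all $z,w,a,b\in Z$ we have
\begin{equation}\label{eq:unif}
|\rho_m(z,w)-\rho_m(a,b)|\leq\rho(z,a)+\rho(w,b).
\end{equation}
Hence $\rho_m$ extends continuously to $\hat Z\times\hat Z$. The extension satisfies~\eqref{eq:unif}, and its values are still integer multiples of $2^{-m}$.

Fix $z,w\in\hat Z$. Given $\eta>0$, choose $a,b\in Z$ with $\rho(z,a)+\rho(w,b)<\eta$. By~\eqref{eq:unif}, $\rho_m(z,w)<\eta$ for all but finitely many $m$, and $\sup_m\rho_m(z,w)$ is within $\eta$ of $\rho(a,b)$, hence within $2\eta$ of $\rho(z,w)$. As $\eta$ is arbitrary, $\lim_m\rho_m(z,w)=0$ and $\rho(z,w)=\sup_m\rho_m(z,w)$. The supremum of a nonnegative sequence converging to $0$ is attained, so $\rho(z,w)\in\DD\cup\{0\}$.
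\end{proof}

\section{Vector-valued distances and gated sets}

In this section the distance between two points will be a vector, whose $m$-th coordinate should be thought of as a number of steps at scale $m$.

\begin{notation}
Let $V$ be the countable set of all $v\colon\omega\to\omega$ with finite support, added and ordered coordinatewise. Let $\ee_m\in V$ be the $m$-th unit vector. Set $\varepsilon_m=2^{-m}$ and $\delta_m=2^{-2m-1}$, and for $v\in V$ let
\[
\|v\|=\max_{m}\varepsilon_m v(m),\qquad\qquad |v|=\sum_{m}\delta_m v(m).
\]
\end{notation}

Both functions are monotone and vanish only at $0$. The first is subadditive and the second is additive. Since $\sum_m\delta_m/\varepsilon_m=1$, we also have
\begin{equation}\label{eq:norms}
|v|\leq\|v\|\qquad\text{for all }v\in V.
\end{equation}

\begin{definition}
A \emph{$V$-space} is a nonempty set $B$ with a symmetric map $\vv\colon B\times B\to V$ such that $\vv(a,b)=0\iff a=b$ and $\vv(a,c)\leq\vv(a,b)+\vv(b,c)$ for all $a,b,c\in B$.

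A subset $A\subseteq B$ is \emph{gated} in $B$ if for every $b\in B$ there is $\gamma(b)\in A$, called a \emph{gate} of $b$, such that
\[
\vv(b,a)=\vv(b,\gamma(b))+\vv(\gamma(b),a)\qquad\text{for all }a\in A.
\]
A \emph{gated embedding} between $V$-spaces is a $\vv$-preserving map whose range is gated.
\end{definition}

Singletons are always gated. A point $b\in A$ is its own and only gate, as one sees by taking $a=b$. If $A$ is gated in $C$ and $A\subseteq B\subseteq C$, then $A$ is gated in $B$.

\begin{definition}
Let $B$ be a $V$-space and $X=(X,d)$ a metric space. A map $\lambda\colon B\to X$ is a \emph{labelling} if $d(\lambda(a),\lambda(b))<|\vv(a,b)|$ for all distinct $a,b\in B$.
\end{definition}

Because the inequalities are strict, a sufficiently small perturbation of a labelling of a finite $V$-space is again a labelling.

\begin{lemma}\label{lem:gates}
\begin{enumerate}[(1)]
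\item If $A$ is gated in $B$ and $B$ is gated in $C$, then $A$ is gated in $C$.
\item Let $B$ and $C$ be $V$-spaces inducing the same structure on $A=B\cap C$, and suppose that $A$ is gated in both. Then $B\cup C$ can be made into a $V$-space which extends $B$ and $C$ and in which both are gated. Moreover, any map $\lambda\colon B\cup C\to X$ whose restrictions to $B$ and to $C$ are labellings is a labelling.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $c\in C$, let $b$ be a gate of $c$ in $B$ and let $a_0$ be a gate of $b$ in $A$. For $a\in A$,
\[
\vv(c,a)=\vv(c,b)+\vv(b,a_0)+\vv(a_0,a)=\vv(c,a_0)+\vv(a_0,a).
\]

(2) Let $\beta\colon B\to A$ and $\gamma\colon C\to A$ assign gates. For $b\in B$ and $c\in C$, set
\[
\vv(b,c)=\vv(c,b)=\vv(b,\beta(b))+\vv(\beta(b),\gamma(c))+\vv(\gamma(c),c).
\]
By the definition of a gate, this can be rewritten as
\begin{equation}\label{eq:amalgam}
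\vv(b,c)=\vv(b,\gamma(c))+\vv(\gamma(c),c)=\vv(b,\beta(b))+\vv(\beta(b),c).
\end{equation}
So the definition agrees with the given values when $b\in A$ or $c\in A$, and it gives a nonzero value otherwise. For $b,b'\in B$ and $c\in C$, \eqref{eq:amalgam} yields
\begin{align*}
\vv(b,c)&\leq\vv(b,b')+\vv(b',\gamma(c))+\vv(\gamma(c),c)=\vv(b,b')+\vv(b',c),\\
\vv(b,b')&\leq\vv(b,\gamma(c))+\vv(\gamma(c),b')\leq\vv(b,c)+\vv(c,b').
\end{align*}
Triangles with two vertices in $C$ are treated symmetrically, so $B\cup C$ is a $V$-space. Equation~\eqref{eq:amalgam} also says that $\gamma(c)$ is a gate of $c$ in $B$ and that $\beta(b)$ is a gate of $b$ in $C$. Finally, if $b\in B\setminus A$ and $c\in C\setminus A$, then the additivity of $|\cdot|$ gives
\begin{align*}
d(\lambda(b),\lambda(c))&\leq d(\lambda(b),\lambda(\gamma(c)))+d(\lambda(\gamma(c)),\lambda(c))\\
&<|\vv(b,\gamma(c))|+|\vv(\gamma(c),c)|=|\vv(b,c)|.\qedhere
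\end{align*}
\end{proof}

\begin{definition}\label{def:generic}
Let $X$ be a Polish metric space and let $D\subseteq X$ be countable and dense. A countable $V$-space $Z$ together with a labelling $\pi\colon Z\to D$ is \emph{generic over $(X,D)$} if the following hold.
\begin{enumerate}[(G1)]
\item Every finite subset of $Z$ is contained in a finite gated subset of $Z$.
\item Let $B$ be a finite $V$-space with a labelling $\lambda\colon B\to D$, let $A$ be gated in $B$, and let $j\colon A\to Z$ be a gated embedding with $\pi\circ j=\lambda\restriction A$. Then $j$ extends to a gated embedding $j'\colon B\to Z$ with $\pi\circ j'=\lambda$.
\end{enumerate}
We say that $(Z,\pi)$ is \emph{generic over $X$} if it is generic over $(X,D)$ for some $D$.
\end{definition}

\begin{remark}\label{rmk:generic}
Fix $a\in Z$. Applying (G2) with $A=\{a\}$ gives two useful facts.
\begin{enumerate}[(a)]
\item $\pi(Z)=D$. Given $x\in D$, take $B=\{a,b\}$ with $\lambda(b)=x$ and $\vv(a,b)=k\ee_0$ for a large enough $k$.
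\item For all $m,k\in\omega$ there are $b_0,\dots,b_k\in Z$ with $\vv(a,b_i)=\ee_m$ and $\vv(b_i,b_l)=2\ee_m$ for $i\neq l$. Indeed, these equations define a $V$-space, and constant maps are labellings. In particular, $Z$ is infinite.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:generic}
For every $r\in\M$ there is a pair $(Z,\pi)$ which is generic over $(X_r,\{x_k\mid k\in\omega\})$. One can arrange that the underlying set of $Z$ is $\omega$, that $\pi(a)=x_{\iota(a)}$ for some $\iota\colon\omega\to\omega$, and that $\vv$ and $\iota$ are Borel functions of $r$.
\end{proposition}

\begin{proof}
A \emph{task} is a tuple $(B,\kappa,A,j)$ in which $B$ is a $V$-space whose underlying set is a natural number, $\kappa\colon B\to\omega$, $A$ is gated in $B$, and $j\colon A\to\omega$. There are countably many tasks. Fix a list of them, independent of $r$, in which each task occurs infinitely often.

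We define finite $V$-spaces $Z_0\subseteq Z_1\subseteq\cdots$ on initial segments of $\omega$, together with the values of $\iota$ on them, so that $a\mapsto x_{\iota(a)}$ is a labelling of each $Z_n$. Let $Z_0=\{0\}$ and $\iota(0)=0$. Given $Z_n$, let $(B,\kappa,A,j)$ be the $n$-th task. Call it \emph{applicable} if $b\mapsto x_{\kappa(b)}$ is a labelling of $B$ and $j$ is a gated embedding of $A$ into $Z_n$ with $\iota\circ j=\kappa\restriction A$. If it is not applicable, let $Z_{n+1}=Z_n$. If it is, identify $A$ with $j(A)$, rename the points of $B\setminus A$ in increasing order as the first integers not in $Z_n$, and let $Z_{n+1}=Z_n\cup B$ be given by Lemma~\ref{lem:gates}(2). On the new points, $\iota$ is given by $\kappa$.

Let $Z=\bigcup_n Z_n$. By Lemma~\ref{lem:gates}, each $Z_n$ is gated in all later $Z_l$, hence in $Z$. This gives (G1). The data in (G2) are described, up to renaming, by a task which is applicable at every stage $n$ where it occurs and $j(A)\subseteq Z_n$. The copy of $B$ added at such a stage is gated in $Z_{n+1}$, hence in $Z$. This gives (G2), and Remark~\ref{rmk:generic}(b) shows that the underlying set of $Z$ is $\omega$.

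Each stage depends only on the previous one and on finitely many conditions of the form $r(k,l)<q$ with $q$ rational. Therefore the construction is Borel in $r$.
\end{proof}

Property (G2) requires the labels to match exactly. The next lemma, on which everything else depends, removes a mismatch smaller than $\delta_m$ by moving the whole configuration one step at scale $m$.

\begin{lemma}\label{lem:shift}
Let $(Z,\pi)$ be generic over $X$. Let $B$ be a finite $V$-space with a labelling $\lambda\colon B\to X$, let $A$ be gated in $B$, and let $j\colon A\to Z$ be a gated embedding such that
\[
d(\pi(j(a)),\lambda(a))<\delta_m\qquad\text{for all }a\in A.
\]
Then for every $\eta>0$ there is a gated embedding $j'\colon B\to Z$ such that:
\begin{enumerate}[(1)]
\item $\vv(j(a),j'(a))=\ee_m$ for all $a\in A$;
\item $d(\pi(j'(b)),\lambda(b))<\eta$ for all $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
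Let $(Z,\pi)$ be generic over $(X,D)$. As $B$ is finite and $D$ is dense, there is a labelling $\lambda'\colon B\to D$ with $d(\lambda'(b),\lambda(b))<\eta$ for all $b\in B$ and $d(\pi(j(a)),\lambda'(a))<\delta_m$ for all $a\in A$. Consider the $V$-space
\[
C=(A\times\{0\})\cup(B\times\{1\}),\qquad \vv((b,i),(b',i'))=\vv(b,b')+|i-i'|\,\ee_m.
\]
If $\gamma(b)$ is a gate of $b\in B$ in $A$, then $(\gamma(b),0)$ is a gate of $(b,1)$ in $A\times\{0\}$. Also, $(a,1)$ is a gate of $(a,0)$ in $B\times\{1\}$. So both parts of $C$ are gated.

Define $\mu\colon C\to D$ by $\mu(a,0)=\pi(j(a))$ and $\mu(b,1)=\lambda'(b)$. This is a labelling on each part, and for $a\in A$ and $b\in B$,
\begin{align*}
d(\mu(a,0),\mu(b,1))&\leq d(\pi(j(a)),\lambda'(a))+d(\lambda'(a),\lambda'(b))\\
&<\delta_m+|\vv(a,b)|=|\vv((a,0),(b,1))|.
\end{align*}
Hence $\mu$ is a labelling of $C$. By (G2), the map $(a,0)\mapsto j(a)$ extends to a gated embedding $J\colon C\to Z$ with $\pi\circ J=\mu$. Set $j'(b)=J(b,1)$. The range of $j'$ is gated in $Z$ by Lemma~\ref{lem:gates}(1), and (1) and (2) hold by construction.
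\end{proof}

\section{Covers and the lifting of isometries}

\begin{definition}
Let $(Z,\pi)$ be generic over $X$, and equip $Z$ with the metric $\rho(a,b)=\|\vv(a,b)\|$. By~\eqref{eq:norms}, $\pi$ is \emph{nonexpansive}, i.e.\ $d(\pi(a),\pi(b))\leq\rho(a,b)$. So it extends to a nonexpansive map $\hat\pi\colon\hat Z\to X$ on the completion $\hat Z=(\hat Z,\rho)$ of $Z$. We call $(\hat Z,\hat\pi)$ a \emph{generic cover} of $X$.
\end{definition}

\begin{theorem}\label{th:cover}
Let $(\hat Z,\hat\pi)$ be a generic cover of a Polish metric space $X$. Then:
\begin{enumerate}[(1)]
\item $\hat Z\in\X_\DD$;
\item no nonempty open subset of $\hat Z$ is totally bounded;
\item $\hat\pi$ is surjective and open.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma~\ref{lem:c0} with $\rho_m(a,b)$ equal to $\varepsilon_m$ times the $m$-th coordinate of $\vv(a,b)$.

For (2), a nonempty open set contains a closed ball of some radius $\varepsilon_m$ centered at a point of $Z$. By Remark~\ref{rmk:generic}(b), this ball contains arbitrarily large finite sets with all mutual distances equal to $2\varepsilon_m$.

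For (3) we use the following.

\begin{claim}\label{claim:point}
If $a\in Z$, $x\in X$ and $d(\pi(a),x)<\delta_m$, then there is $z\in\hat Z$ with $\hat\pi(z)=x$ and $\rho(a,z)\leq2\varepsilon_m$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $a_m=a$. Applying Lemma~\ref{lem:shift} repeatedly, with $A=B$ a singleton labelled by $x$, we find $a_{k+1}\in Z$ for each $k\geq m$ such that $\vv(a_k,a_{k+1})=\ee_k$ and $d(\pi(a_{k+1}),x)<\delta_{k+1}$. Since $\sum_{k\geq m}\varepsilon_k=2\varepsilon_m$, the sequence $(a_k)_{k\geq m}$ converges to a point $z$ as required.
\end{proof}

As $\pi(Z)$ is dense in $X$, the claim shows that $\hat\pi$ is onto. If $z_0\in\hat Z$ and $d(\hat\pi(z_0),x)<\delta_m$, apply the claim to a point $a\in Z$ so close to $z_0$ that $\rho(a,z_0)<\varepsilon_m$ and $d(\pi(a),x)<\delta_m$. We get a preimage of $x$ at distance less than $3\varepsilon_m$ from $z_0$. Thus $\hat\pi$ is open.
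\end{proof}

The countable $V$-space $Z$ and its labelling depend on the dense set $D$. This dependence disappears in the completion.

\begin{theorem}\label{th:lift}
Let $(\hat Z,\hat\pi)$ and $(\hat Z',\hat\pi')$ be generic covers of $X$ and $X'$. For every isometry $g\colon X\to X'$ there is an isometry $h\colon\hat Z\to\hat Z'$ with $\hat\pi'\circ h=g\circ\hat\pi$.
\end{theorem}

\begin{proof}
The pair $(Z,g\circ\pi)$ is generic over $X'$, so we may assume that $X=X'$ and that $g$ is the identity. Let $(Z^n,\pi^n)$ stand for $(Z,\pi)$ when $n$ is even and for $(Z',\pi')$ when $n$ is odd. We write $\vv$ and $\rho$ for the distances on either side. We construct finite gated sets $A_n\subseteq Z^n$ and gated embeddings $j_n\colon A_n\to Z^{n+1}$ such that for all $n$:
\begin{enumerate}[(a)]
\item $A_n\subseteq A_{n+2}$ and $j_n(A_n)\subseteq A_{n+1}$, while $\bigcup_kA_{2k}=Z$ and $\bigcup_kA_{2k+1}=Z'$;
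\item $d(\pi^{n+1}(j_n(a)),\pi^n(a))<\delta_n$ for all $a\in A_n$;
\item $\vv(j_{n+1}(j_n(a)),a)=\ee_n$ for all $a\in A_n$.
\end{enumerate}

Let $A_0$ be a singleton. A map $j_0$ satisfying (b) exists because $\pi'(Z')$ is dense in $X$. Suppose that $A_n$ and $j_n$ have been defined. By (G1), choose a finite gated set $A_{n+1}\subseteq Z^{n+1}$ which contains $j_n(A_n)$, the set $A_{n-1}$ if $n>0$, and the first $n+1$ points in a fixed enumeration of $Z^{n+1}$. Now apply Lemma~\ref{lem:shift} to $(Z^n,\pi^n)$, with
\[
B=A_{n+1},\quad \lambda=\pi^{n+1}\restriction A_{n+1},\quad A=j_n(A_n),\quad j=j_n^{-1},\quad m=n,\quad \eta=\delta_{n+1}.
\]
Its hypotheses hold: $j_n(A_n)$ is gated in $Z^{n+1}$ and hence in $A_{n+1}$, the range $A_n$ of $j$ is gated in $Z^n$, and the required inequality is (b). The resulting gated embedding $j_{n+1}\colon A_{n+1}\to Z^n=Z^{n+2}$ satisfies (c) for $n$ and (b) for $n+1$. This completes the construction.

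Let $a\in A_n$. By (a), both $a$ and $a^*=j_{n+1}(j_n(a))$ belong to $A_{n+2}$. Using (c) for $n$ and for $n+1$,
\[
\rho(j_{n+2}(a),j_n(a))\leq\rho(j_{n+2}(a),j_{n+2}(a^*))+\rho(j_{n+2}(a^*),j_n(a))=\varepsilon_n+\varepsilon_{n+1}.
\]
Hence $h(a)=\lim_k j_{2k}(a)$ exists in $\hat Z'$ for every $a\in Z$, and
\begin{equation}\label{eq:rate}
\rho(h(a),j_n(a))\leq2\varepsilon_n\qquad\text{for $n$ even and }a\in A_n.
\end{equation}
The maps $j_{2k}$ preserve $\rho$, so $h$ does too. Therefore $h$ extends to a distance-preserving map $h\colon\hat Z\to\hat Z'$. By (b) and continuity, $\hat\pi'\circ h=\hat\pi$.

It remains to see that $h$ is onto. Its range is complete, hence closed. If $b\in Z'$, then $b\in A_n$ for all large odd $n$. For such $n$, \eqref{eq:rate} and (c) give
\[
\rho(h(j_n(b)),b)\leq\rho(h(j_n(b)),j_{n+1}(j_n(b)))+\rho(j_{n+1}(j_n(b)),b)\leq2\varepsilon_{n+1}+\varepsilon_n.
\]
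So the range of $h$ contains $Z'$, and is thus all of $\hat Z'$.
\end{proof}

\section{The complexity of isometry}

To obtain a reduction we must also be able to recover $X$. For this we attach to $\hat Z$ countably many closed subsets of $\hat Z^2$ which record the pseudometric $d(\hat\pi(z),\hat\pi(w))$. The attached pieces are kept apart by distances depending on the larger of two indices, as in~\cite[Theorem 3.14]{MRS}.

\begin{notation}
Fix an enumeration $(q_n)_{n\geq2}$ of $\QQ^+$. Given a generic cover $(\hat Z,\hat\pi)$ of $X$, let $W_0=W_1=\{(z,z)\mid z\in\hat Z\}$. For $n\geq2$, let $W_n$ be the closure in $\hat Z^2$ of the open set
\[
O_n=\{(z,w)\in\hat Z^2\mid d(\hat\pi(z),\hat\pi(w))<q_n\}.
\]
Let $\sigma=\min\{\rho,1\}$, and for $p=(p_0,p_1)$ and $p'=(p'_0,p'_1)$ in $\hat Z^2$ set
\[
\sigma^+(p,p')=\max_{i<2}\sigma(p_i,p'_i),\qquad\qquad\sigma^-(p,p')=\min_{i,l<2}\sigma(p_i,p'_l).
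\]
\end{notation}

Each $W_n$ is nonempty, closed and symmetric, and for all $z,w\in\hat Z$
\begin{equation}\label{eq:recover}
d(\hat\pi(z),\hat\pi(w))=\inf\{q_n\mid n\geq2,\ (z,w)\in W_n\}.
\end{equation}

\begin{definition}
The space \emph{associated with} $(\hat Z,\hat\pi)$ is $Y=\bigcup_{n\in\omega}\{n\}\times W_n$, equipped with
\[
d_Y((n,p),(k,p'))=
\begin{cases}
\sigma^+(p,p') & \text{if } n=k,\\
2\max\{n,k\}+\sigma^-(p,p') & \text{if } n\neq k.
\end{cases}
\]
We call $\{n\}\times W_n$ the \emph{$n$-th level} of $Y$.
\end{definition}

\begin{lemma}\label{lem:Y}
The space $(Y,d_Y)$ belongs to $\X_\DD$ and is homeomorphic to $\Baire$.
\end{lemma}

\begin{proof}
The triangle inequality is clear within one level. Suppose that $y,y'$ are in the same level and $y''$ is in another. Since $|\sigma^-(p,p'')-\sigma^-(p',p'')|\leq\sigma^+(p,p')$, we have
\[
|d_Y(y,y'')-d_Y(y',y'')|\leq d_Y(y,y')\leq1\leq d_Y(y,y'')+d_Y(y',y'').
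\]
For points in three distinct levels $n,k,l$, use $2\max\{n,l\}+1\leq2\max\{n,k\}+2\max\{k,l\}$. So $d_Y$ is a metric.

The levels are separable, complete, and at distance at least $2$ from each other. Hence $Y$ is a Polish metric space, and $Y\in\X_\DD$ by Theorem~\ref{th:cover}(1). In particular, $Y$ is zero-dimensional. By Theorem~\ref{th:cover}(2), compact subsets of the levels $0$ and $1$ have empty interior. The same holds for $n\geq2$, because a nonempty relatively open subset of $W_n$ meets $O_n$ and therefore contains a product of two nonempty open subsets of $\hat Z$. Now apply fact (3) of Section~\ref{sec:basic}.
\end{proof}

\begin{proposition}\label{prop:Y}
Let $Y$ and $Y'$ be associated with generic covers $(\hat Z,\hat\pi)$ and $(\hat Z',\hat\pi')$ of $(X,d)$ and $(X',d')$.
\begin{enumerate}[(1)]
\item For every isometry $F\colon Y\to Y'$ there are a permutation $\theta$ of $\{0,1\}$, a bijection $h_F\colon\hat Z\to\hat Z'$ and an isometry $g_F\colon X\to X'$, all unique, such that $g_F\circ\hat\pi=\hat\pi'\circ h_F$ and
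\[
F(i,(z,z))=(\theta(i),(h_F(z),h_F(z)))\qquad\text{for }i<2\text{ and }z\in\hat Z.
\]
\item Every isometry $g\colon X\to X'$ is of the form $g_F$.
\end{enumerate}
In particular, $X$ and $X'$ are isometric if and only if $Y$ and $Y'$ are.
\end{proposition}

\begin{proof}
(1) Two points lie in the same level exactly when their distance is at most $1$. So $F$ maps the $n$-th level onto the $\theta(n)$-th level, for some permutation $\theta$ of $\omega$. The intervals $[2n,2n+1]$ are pairwise disjoint, so $\max\{\theta(n),\theta(k)\}=\max\{n,k\}$ for $n\neq k$. Taking the minimum over $k\neq n$ gives $\max\{\theta(n),1\}=\max\{n,1\}$. Thus $\theta$ fixes every $n\geq2$ and permutes $\{0,1\}$.

Define the bijection $h=h_F$ by $F(0,(z,z))=(\theta(0),(h(z),h(z)))$. The displayed formula then holds for $i=1$ as well, since $(1,(z,z))$ is the only point of level $1$ at distance $2$ from $(0,(z,z))$, and likewise in $Y'$.

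Let $n\geq2$ and $p\in W_n$, and write $F(n,p)=(n,p')$. For $z\in\hat Z$,
\[
z\in\{p_0,p_1\}\iff d_Y((0,(z,z)),(n,p))=2n\iff h(z)\in\{p'_0,p'_1\}.
\]
So $\{p'_0,p'_1\}=\{h(p_0),h(p_1)\}$. As the set $W'_n$ defined from $(\hat Z',\hat\pi')$ is symmetric, $(h(p_0),h(p_1))\in W'_n$. Applying the same argument to $F^{-1}$, we see that $h\times h$ maps $W_n$ onto $W'_n$. By~\eqref{eq:recover},
\[
d'(\hat\pi'(h(z)),\hat\pi'(h(w)))=d(\hat\pi(z),\hat\pi(w))\qquad\text{for all }z,w\in\hat Z.
\]
Since $\hat\pi$, $\hat\pi'$ and $h$ are onto, the formula $g_F(\hat\pi(z))=\hat\pi'(h(z))$ defines an isometry $g_F\colon X\to X'$, and it is the only possible one.

(2) Let $h$ be a lift of $g$ given by Theorem~\ref{th:lift}. Then $h\times h$ is a homeomorphism mapping the diagonal onto the diagonal and each $O_n$ onto $O'_n$. Hence it maps each $W_n$ onto $W'_n$. It also preserves $\sigma^+$ and $\sigma^-$. So $F(n,(z,w))=(n,(h(z),h(w)))$ is an isometry from $Y$ onto $Y'$, and $g_F=g$.
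\end{proof}

\begin{theorem}\label{th:main}
There is a Borel map $\Phi\colon\M\to\M$ such that for all $r,r'\in\M$:
\begin{enumerate}[(1)]
\item $X_{\Phi(r)}$ belongs to $\X_\DD$ and is homeomorphic to $\Baire$;
\item $r\cong r'\iff\Phi(r)\cong\Phi(r')$.
\end{enumerate}
In particular, isometry on zero-dimensional Polish metric spaces is complete.
\end{theorem}

\begin{proof}
Given $r$, let $(Z,\pi)$ and $\iota$ be as in Proposition~\ref{prop:generic}, and let $Y$ be associated with the resulting cover of $X_r$. Let $Q_r$ be the set of all $(n,(a,b))\in\omega\times\omega^2$ such that either $n<2$ and $a=b$, or $n\geq2$ and $r(\iota(a),\iota(b))<q_n$. This is an infinite subset of $Y$. It is dense, because $Z^2$ is dense in $\hat Z^2$ and each $O_n$ is open.

Enumerate $Q_r$ as $(y_k)_{k\in\omega}$, following a fixed ordering of $\omega\times\omega^2$ of type $\omega$, and let $\Phi(r)(k,l)=d_Y(y_k,y_l)$. Since $\vv$ and $\iota$ are Borel functions of $r$, so are $Q_r$ and $\Phi(r)$. The space coded by $\Phi(r)$ is isometric to $Y$. So (1) follows from Lemma~\ref{lem:Y}, and (2) from Proposition~\ref{prop:Y}. The last assertion follows from Theorem~\ref{th:GK}(1).
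\end{proof}

\begin{remark}
The theorem does not exploit the descriptive complexity of the class of zero-dimensional spaces. The range of $\Phi$ is analytic, and the set of codes of spaces in $\X_\DD$ is coanalytic, being defined by a universal quantifier over pairs of Cauchy sequences. By Luzin's separation theorem, there is a Borel set of codes of spaces in $\X_\DD$ which contains the range of $\Phi$.
\end{remark}

We now turn to arbitrary sets of distances.

\begin{lemma}\label{lem:function}
Suppose that $A\subseteq\RR^+$ is dense in $(0,\eta)$. Then there is a strictly increasing $f\colon\QQ^+\to A$ such that $f(s+t)\leq f(s)+f(t)$ for all $s,t\in\QQ^+$, and $f(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $u(t)=\eta\min\{1,\sqrt t\}$, so that $u(t)$ is nondecreasing and $u(t)/t$ is nonincreasing. We define $f$ along an enumeration of $\QQ^+$, keeping $f(t)$ strictly increasing, $f(t)/t$ strictly decreasing, and $0<f(t)<u(t)$.

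Let $t$ be the next rational, and let $s<t<s'$ be its nearest neighbours among those already treated. It suffices to choose $f(t)\in A$ with
\[
\max\Big\{0,\ f(s),\ \frac{t}{s'}f(s')\Big\}<f(t)<\min\Big\{u(t),\ f(s'),\ \frac{t}{s}f(s)\Big\},
\]
where terms involving a missing neighbour are omitted. Each term on the left is smaller than each term on the right. For the comparisons with $u(t)$, note that $f(s)<u(s)\leq u(t)$ and $\frac{t}{s'}f(s')<\frac{t}{s'}u(s')\leq u(t)$; the others follow from $s<t<s'$ and the inductive hypothesis. So the admissible values form a nonempty open subinterval of $(0,\eta)$, which meets $A$.

Finally, $f(s+t)=s\frac{f(s+t)}{s+t}+t\frac{f(s+t)}{s+t}\leq f(s)+f(t)$.
\end{proof}

\begin{theorem}\label{th:distances}
For every $A\subseteq\RR^+$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is dense in $(0,\eta)$ for some $\eta>0$;
\item isometry on $\X_A$ is complete;
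\item isometry on $\X_A$ is not classifiable by countable structures.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), let $f$ be as in Lemma~\ref{lem:function}, and put $f(0)=0$. If $(Y,d_Y)\in\X_\DD$, then $f\circ d_Y$ is a metric because $f$ is increasing and subadditive. It is uniformly equivalent to $d_Y$, because $f$ is increasing, positive on $\QQ^+$, and tends to $0$ at $0$. Hence $(Y,f\circ d_Y)\in\X_A$, and this space has the same dense subsets as $(Y,d_Y)$. Since $f$ is injective, a bijection between two spaces in $\X_\DD$ is an isometry for the new metrics exactly when it is one for the old metrics. So $r\mapsto f\circ\Phi(r)$ is a Borel reduction of $\cong$ to itself whose values code spaces in $\X_A$. This gives (2).

Statement (2) implies (3) because some orbit equivalence relations are not classifiable by countable structures~\cite{Hj}.

Finally assume that (1) fails; this case is known from~\cite{CMM2}. For $X\in\X_A$, let $E_k$ be the equivalence relation generated by the pairs at distance less than $2^{-k}$. It has countably many classes, all clopen. There are arbitrarily small $0<s<t$ with $A\cap(s,t)=\emptyset$. If $2^{-k}\leq t-s$, then induction along chains shows that each $E_k$-class has diameter at most $s$. Thus the diameters of the $E_k$-classes tend to $0$ uniformly.

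Consider the countable structure whose elements are the pairs $(k,C)$ with $C$ an $E_k$-class. It has a unary predicate for each value of $k$, a binary relation for inclusion of classes, and for each $q\in\QQ^+$ a binary relation saying that two classes are at distance less than $q$. The points of $X$ correspond to the decreasing sequences consisting of one $E_k$-class for each $k$, and the distance between two points is the limit of the distances between their classes. So two spaces in $\X_A$ are isometric exactly when their structures are isomorphic. The structure can be computed in a Borel way from a code, since chains and distances between classes can be approximated within the dense sequence. Hence (3) fails.
\end{proof}

\section{Isometry groups}

The isometry group of a zero-dimensional space is zero-dimensional, so Theorem~\ref{th:GK}(2) fails for such spaces. It becomes true if quotients are allowed.

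\begin{theorem}\label{th:groups}
For every Polish group $G$ there are $Y\in\X_\DD$ and a continuous open homomorphism from $\Iso(Y)$ onto $G$. In particular, every Polish group is a quotient of a zero-dimensional Polish group.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:GK}(2) we may assume that $G=\Iso(X)$. Let $Y$ be associated with a generic cover $(\hat Z,\hat\pi)$ of $X$, and consider the map $F\mapsto g_F$ of Proposition~\ref{prop:Y}. It is a homomorphism by the uniqueness in part (1) of that proposition, and it is onto by part (2). If $F_i\to F$ pointwise, then $h_{F_i}(z)\to h_F(z)$ for every $z\in\hat Z$, and so $g_{F_i}(\hat\pi(z))\to g_F(\hat\pi(z))$. As $\hat\pi$ is onto, the homomorphism is continuous. The remaining assertions follow from facts (1), (2) and (4) of Section~\ref{sec:basic}.
\end{proof}

Ding~\cite{Di} proved that there is a Polish group of which every Polish group is a quotient. Applying Theorem~\ref{th:groups} to that group, we get the following.

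\begin{corollary}
There is a zero-dimensional Polish group of which every Polish group is a quotient.
\end{corollary}

\begin{remark}\label{rmk:ultra}
The covers in Theorem~\ref{th:lift} cannot be replaced by ultrametric ones, even for $X=\RR$. Suppose that $U$ is an ultrametric Polish space and that $\pi\colon U\to\RR$ is a continuous surjection along which every translation lifts to an isometry. The lifts of translations form a closed subgroup $H$ of $\Iso(U)$, and the natural homomorphism $H\to\RR$ is continuous and onto, hence open. Since $U$ is ultrametric, the identity of $H$ has a neighbourhood basis of open subgroups. Each of these must be mapped onto $\RR$, which contradicts continuity.
\end{remark}

Theorem~\ref{th:groups} describes the quotients of the isometry groups of zero-dimensional spaces, but not the groups themselves.

\begin{question}
Is every zero-dimensional Polish group topologically isomorphic to $\Iso(Y)$ for some zero-dimensional Polish metric space $Y$?
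\end{question}

\end{document}
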